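\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\1}{{\bf 1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\normTV}[1]{\left\| #1 \right\|_{\rm TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of cutoff for product replacement]
{A short entropy proof of cutoff for product replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
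  Peres, Tanaka and Zhai proved that the product replacement chain on
  generating $n$-tuples of a fixed finite group has a total-variation
  cutoff at time $\frac32 n\log n$, with window of order $n$. We give
  a short, self-contained proof. By revealing the coordinates in the
  order in which they were last refreshed, we turn a second moment
  bound for the empirical measure into an entropy bound for the whole
  configuration. This replaces both the Fourier analysis and the
  coalescing coupling of the original argument.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$ of order $q\ge2$. A \emph{configuration} is an
element $\s$ of $G^n$, and the indices in $[n]:=\{1,\dots,n\}$ are its
\emph{sites}. One step of the \emph{product replacement chain}
$(\s_t)_{t\ge0}$ draws two different sites $i,j$ and a sign, all
uniformly, and overwrites $\s(i)$ with $\s(i)\s(j)^{\pm1}$. Such a
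step preserves the subgroup generated by the entries, so the chain
can be run on
\[ \Sc:=\{\s\in G^n \ :\ \s(1),\dots,\s(n)\text{ generate }G\}. \]
Since the transition matrix is symmetric, the uniform measure $\pi$ on
$\Sc$ is stationary.

The chain comes from an algorithm of Celler, Leedham-Green, Murray,
Niemeyer and O'Brien \cite{Celler} for sampling group elements. For
fixed $G$, Diaconis and Saloff-Coste \cite{DSC96,DSC98} bounded its
mixing time by $O(n^2\log n)$ and conjectured that the true order is
$n\log n$. For $G=\Z/2$, Chung and Graham \cite{CG} established this
order, and Ben-Hamou and Peres \cite{BHP} proved cutoff. The general
case was settled by Peres, Tanaka and Zhai \cite{PTZ}, and our purpose
is to give a simpler proof of their theorem. Write
\[ d_\s(t):=\normTV{\Pr_\s(\s_t\in\cdot\,)-\pi}, \]
where non-integer times are rounded down.

\begin{theorem}[Peres, Tanaka and Zhai]\label{Thm:main}
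  For every non-trivial finite group $G$,
  \begin{equation}\label{Eq:UB}
    \lim_{\beta\to\infty}\limsup_{n\to\infty}\max_{\s\in\Sc}
    d_\s\left(\frac32 n\log n+\beta n\right)=0
  \end{equation}
  and
  \begin{equation}\label{Eq:LB}
    \lim_{\beta\to\infty}\liminf_{n\to\infty}\max_{\s\in\Sc}
    d_\s\left(\frac32 n\log n-\beta n\right)=1.
  \end{equation}
\end{theorem}

\subsection{Connections to earlier work}

The only previous proof for general $G$ that we know of is the one in
\cite{PTZ}. It begins with hitting time estimates taken from
\cite{BHP}. It then reduces the problem to the $q\times q$ matrix of
joint counts of initial and current values, and controls this matrix
through its non-commutative Fourier transform and concentration
inequalities for stochastic difference equations. It ends with a
four-case coupling under which two such matrices coalesce. We need
none of these ingredients. Apart from textbook facts about entropy,
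everything we use is proved below.

We keep from \cite{BHP,PTZ} the splitting of the mixing time as
$n\log n+\frac12 n\log n$, the idea of counting the entries outside
each proper subgroup, the quadratic drift of the empirical measure,
and the two-stage plan of the lower bound.

Several other ideas are borrowed. Approximating an empirical measure by
a deterministic flow is classical \cite{Kurtz}. Measuring entropy
against a reference law built from that flow is in the spirit of Yau's
method \cite{Yau,JM}, which was applied to cutoff in \cite{GJMM}. The
estimate for a measure that is uniform off a random set is due to
Miller and Peres \cite{MP}; Lubetzky and Sly \cite{LS} combine it with
the update history of a spin system in their information percolation
method. Finally, Pillai and Smith \cite{PS} use a burn-in followed by
tensorization of entropy to bound the mixing time by $O(nk\log n)$ when
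$G=(\Z/2)^k$, uniformly in $k\le n$. Our last stage is an elementary
version of that step. What we add is the entropy bound of Lemma
\ref{Lem:entropy}, which is sharp enough to give both the constant
$\frac32$ and the window.

\subsection{Outline of proof}

For the upper bound, we divide time into three periods.
\begin{itemize}
\item A \emph{burn-in period} of $n\log n$ steps puts a positive
  fraction of the entries outside every proper subgroup. This follows
  from a single drift inequality.
\item An \emph{averaging period} of $\frac12 n\log n$ steps brings the
  relative entropy with respect to the uniform measure down to $O(1)$.
\item A \emph{contraction period} of $O(n)$ steps makes this entropy
  as small as we wish.
\end{itemize}
In the last two periods we work with a truncated chain, which agrees
with the original one with high probability.

The second period is the heart of the matter. There the empirical
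measure stays within $O(n^{-1/2})$ of a deterministic flow that
converges exponentially fast to the uniform measure on $G$. This lets
us split the steps into two kinds. In a \emph{blind} step, the law of
the multiplier does not depend on the configuration, so we may
condition on its value. In a \emph{refresh}, the multiplier is uniform
up to an error $O(n^{-1/2})$, which costs $O(1/n)$ in entropy. Only
the last refresh of each site has to be paid for, so the total cost is
$O(1)$. There are only $O(n)$ blind steps on average, so after
$\frac12 n\log n$ steps just $O(\sqrt n)$ sites have never been
refreshed. As their positions are random, they too cost only $O(1)$.

\subsection{Organization of the paper}

Section \ref{Sec:UB} treats the first and third periods, states three
lemmas about the second, and deduces \eqref{Eq:UB}. Those lemmas are
proved in Sections \ref{Sec:Averaging} and \ref{Sec:Entropy}. The
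lower bound \eqref{Eq:LB} occupies Section \ref{Sec:LB}.

\subsection{Notation}

Constants written $C_G$ or implied by $O_G(\cdot)$ depend on $G$ alone.
The positive constants $c,C$ may also depend on the parameter $\e$ of
Section \ref{Sec:UB}, but never on $n$, $t$, $\beta$ or the initial
state. Their values can vary between occurrences. We take $n$ large
throughout, and $\Fc_t$ denotes the history up to time $t$ of the
chain under discussion.

Let $u$ and $U$ be the uniform measures on $G$ and $G^n$. A
configuration outside $\Sc$ has all its entries in one of at most $2^q$
proper subgroups, so
\begin{equation}\label{Eq:U-pi}
  \normTV{U-\pi}=U(G^n\setminus\Sc)\le 2^{q-n}.
\end{equation}
For $v,w:G\to\R$, put
\[ (v*w)(a):=\sum_{b\in G}v(b)w(b^{-1}a),\qquad
   \ol v(a):=\frac{v(a)+v(a^{-1})}{2},\qquad
   \|v\|^2:=q\sum_{a\in G}v(a)^2. \]
Inequalities between functions on $G$ are pointwise. We have
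$\|\ol v\|\le\|v\|$ and $|v|\le\sqrt q\,\|v\|\,u$. Since translations
are isometries,
\begin{equation}\label{Eq:Young}
  \|v*w\|\le\|v\|\sum_{a\in G}|w(a)|\le\|v\|\,\|w\|.
\end{equation}
Note also that $v*u=u*v=0$ when $v$ has total mass zero.

We write $\Ent$ for Shannon entropy and
$\KL{\nu}{\rho}:=\sum_y\nu(y)\log\frac{\nu(y)}{\rho(y)}$ for relative
entropy. We use the chain rule, the fact that conditioning does not
increase $\Ent$, the joint convexity of $D$, the fact that applying a
Markov kernel to both arguments does not increase $D$, and Pinsker's
inequality $2\normTV{\nu-\rho}^2\le\KL{\nu}{\rho}$; see \cite{CT}. For
a probability measure $p$ on $G$, the inequality $\log x\le x-1$ gives
$\KL{p}{u}\le\|p-u\|^2$.

\section{Proof of Theorem \ref{Thm:main} (\ref{Eq:UB})}\label{Sec:UB}

The empirical measures of a configuration, with and without site $i$,
are
\[ \mu_\s:=\frac1n\sum_{j\in[n]}\delta_{\s(j)},\qquad
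   \mu^i_\s:=\frac1{n-1}\sum_{j\ne i}\delta_{\s(j)}. \]
They satisfy $\|\mu^i_\s-\mu_\s\|\le C_G/n$. In these terms, the chain
picks a uniform site $i$ and multiplies its entry on the right by a
sample from $\ol{\mu^i_\s}$.

\subsection{The burn-in period}

For $\e\in(0,1)$, let
\[ \Sc_\e:=\{\s\in G^n \ :\ \mu_\s(G\setminus H)\ge\e
   \text{ for every proper subgroup $H$}\}. \]

\begin{lemma}\label{Lem:burn}
  If $\s\in\Sc$ and $t\ge n\log n$, then
  $\Pr_\s(\s_t\notin\Sc_\e)\le C_G\sqrt\e$.
\end{lemma}

\begin{proof}
  Given a proper subgroup $H$, let $K_t\ge1$ be the number of entries
  of $\s_t$ outside $H$. This number goes up by one exactly when
  $\s_t(i)\in H$ and $\s_t(j)\notin H$. It can go down, by one, only
  when both entries lie outside $H$. So when $K_t=k$,
  \begin{equation}\label{Eq:K}
    \Pr(K_{t+1}=k+1\mid\Fc_t)=\frac{k(n-k)}{n(n-1)},\qquad
    \Pr(K_{t+1}=k-1\mid\Fc_t)\le\frac{k(k-1)}{n(n-1)}.
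  \end{equation}
  We use a classical eigenfunction of the Yule process,
  \[ h(k):=\prod_{l=1}^{k-1}\left(1-\frac1{2l}\right). \]
  Because $kh(k)^2$ decreases and $(k-1)h(k)^2$ increases, we have
  $\frac1{2\sqrt k}\le h(k)\le\frac1{\sqrt k}$. Moreover
  $h(k)-h(k+1)=\frac{h(k)}{2k}$, and for $k\ge2$ we have
  $h(k-1)-h(k)=\frac{h(k)}{2k-3}\le\frac{h(k)}{k-1}$. Hence, when
  $K_t=k$,
  \[ \E[h(K_{t+1})-h(K_t)\mid\Fc_t]
     \le\frac{h(k)}{n(n-1)}\left(-\frac{n-k}{2}+k\right)
     \le-\frac{h(k)}{2n}+\frac{3}{n^{3/2}}, \]
  where the last step uses $kh(k)\le\sqrt n$. Iterating gives
  \[ \E h(K_t)\le e^{-t/(2n)}+\frac6{\sqrt n}\le\frac7{\sqrt n}
     \qquad(t\ge n\log n). \]
  By Markov's inequality, $\Pr(K_t<\e n)\le14\sqrt\e$. It remains to
  sum over $H$.
\end{proof}

\subsection{The averaging period}

We now restart the clock from a fixed configuration $\s\in\Sc_\e$.

\subsubsection{The deterministic flow}

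Define probability measures $m_t$ on $G$ by
\begin{equation}\label{Eq:flow}
  m_0:=\mu_\s,\qquad
  m_{t+1}:=m_t+\frac1n\left(m_t*\ol{m_t}-m_t\right).
\end{equation}
Set $\eta_t:=\sqrt q\,\|m_t-u\|$, so that $\ol{m_t}\ge(1-\eta_t)u$.
The next lemma is proved in Section \ref{Subsec:flow}. Any exponential
rate will do for our purposes.

\begin{lemma}\label{Lem:flow}
  For all $t\ge0$, we have $\eta_t\le Ce^{-ct/n}$.
\end{lemma}

In particular, there is a time $t_0\le Cn$ such that
\begin{equation}\label{Eq:eta}
  \eta_t\le\frac14\quad\text{for all $t\ge t_0$},
  \qquad\text{and}\qquad\sum_{t\ge0}\eta_t\le Cn.
\end{equation}

\subsubsection{The truncated chain}

Let $r:=1/(4\sqrt q)$, and let $\Pi v:=v\min(1,r/\|v\|)$, with
$\Pi0:=0$. This is the nearest-point projection onto a Euclidean ball,
so it is $1$-Lipschitz. For $x\in G^n$, set
\[ p^i_{t,x}:=\ol{m_t+\Pi(\mu^i_x-m_t)}. \]
This is a convex combination of $\ol{m_t}$ and $\ol{\mu^i_x}$, hence a
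probability measure. The \emph{truncated chain} $(X_t)_{t\ge0}$ on
$G^n$ starts at $X_0=\s$. To pass from $X_t=x$ to $X_{t+1}$, it picks
a uniform site $i$ and multiplies $x(i)$ on the right by a sample from
$p^i_{t,x}$. Three properties follow from the definition:
\begin{enumerate}
\item[(a)] $p^i_{t,x}=\ol{\mu^i_x}$ whenever $\|\mu^i_x-m_t\|\le r$;
\item[(b)] $p^i_{t,x}$ does not depend on $x(i)$;
\item[(c)] $|p^i_{t,x}-\ol{m_t}|\le u/4$, and so $p^i_{t,x}\ge u/2$
  for $t\ge t_0$.
\end{enumerate}
Let $\nu_t$ be the law of $X_t$. The following two lemmas are proved
in Sections \ref{Subsec:fluct} and \ref{Sec:Entropy}, respectively.

\begin{lemma}\label{Lem:fluct}
  For all $t\ge0$,
  \[ \E\|\mu_{X_t}-m_t\|^2\le\frac Cn\qquad\text{and}\qquad
     \normTV{\Pr_\s(\s_t\in\cdot\,)-\nu_t}\le\frac{C(t+n)}{n^2}. \]
\end{lemma}

\begin{lemma}\label{Lem:entropy}
  At time $T:=\ceil{\frac12 n\log n}$, we have $\KL{\nu_T}{U}\le C$.
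\end{lemma}

\subsection{The contraction period}

\begin{lemma}\label{Lem:contract}
  For $t\ge t_0$, we have
  $\KL{\nu_{t+1}}{U}\le\left(1-\frac1{2n}\right)\KL{\nu_t}{U}$.
\end{lemma}

\begin{proof}
  By (c), the kernel of the step is $\frac12Q+\frac12R$, where $Q$
  draws the multiplier from $u$ and $R$ draws it from $2p^i_{t,x}-u$.
  By (b), $R$ preserves $U$, so $\KL{\nu_tR}{U}\le\KL{\nu_t}{U}$.

  For $Q$ we use Han's inequality \cite{Han}, which we recall. Let
  $Z\sim\nu_t$, and let $Z_{-i}$ be $Z$ with site $i$ deleted. The
  chain rule gives
  \[ \Ent(Z)\ge\sum_i\Ent(Z(i)\mid Z_{-i})
     =n\,\Ent(Z)-\sum_i\Ent(Z_{-i}). \]
  Since $Q$ gives a random site an independent uniform value,
  convexity yields
  \[ \KL{\nu_tQ}{U}\le\frac1n\sum_i\big((n-1)\log q-\Ent(Z_{-i})\big)
     \le\left(1-\frac1n\right)\KL{\nu_t}{U}. \]
  Averaging the bounds for $Q$ and $R$, again by convexity, proves the
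  lemma.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Thm:main} (\ref{Eq:UB})]
  Fix $\e\in(0,1)$ and $\beta>0$, and put
  \[ T_1:=\ceil{n\log n},\qquad
     T_2:=\floor{\tfrac32 n\log n+\beta n}-T_1. \]
  Then $T_2\ge T+\beta n-3$, and $T\ge t_0$ for large $n$. For any
  initial state $\s\in\Sc_\e$, Lemmas \ref{Lem:entropy} and
  \ref{Lem:contract} give $\KL{\nu_{T_2}}{U}\le Ce^{-\beta/2}$. By
  Pinsker's inequality, Lemma \ref{Lem:fluct} and \eqref{Eq:U-pi},
  \[ \max_{\s\in\Sc_\e}d_\s(T_2)
     \le Ce^{-\beta/4}+\frac{C(T_2+n)}{n^2}+2^{q-n}. \]
  Lemma \ref{Lem:burn} and the Markov property at time $T_1$ now show
  that
  \[ \limsup_{n\to\infty}\max_{\s\in\Sc}d_\s(T_1+T_2)
     \le C_G\sqrt\e+Ce^{-\beta/4}. \]
  Let $\beta\to\infty$ first, and then $\e\to0$.
\end{proof}

\section{Proofs for the averaging period}\label{Sec:Averaging}

\subsection{The deterministic flow: Proof of Lemma \ref{Lem:flow}}
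\label{Subsec:flow}

Write \eqref{Eq:flow} as $m_{t+1}=m_t*\kappa_t$, where
$\kappa_t:=(1-\frac1n)\delta_\id+\frac1n\ol{m_t}$. For $t\le n$ we
have $m_t\ge(1-\frac1n)^tm_0\ge\frac14m_0$, and therefore
$\kappa_t\ge(1-\frac1n)(\delta_\id+\frac1{4n}\ol{m_0})$. Multiplying
these bounds,
\[ m_n\ge\frac14\sum_{l=0}^n\binom nl(4n)^{-l}\,
   m_0*(\ol{m_0})^{*l}. \]
Since $\s\in\Sc_\e$, the set $\{a: m_0(a)\ge\e/q\}$ lies in no proper
subgroup. Every element of $G$ is thus a product of between $1$ and $q$
members of this set. As $\binom nl n^{-l}\ge q^{-q}$ for $l<q\le n$,
we get $m_n\ge\alpha u$ for some $\alpha=\alpha(G,\e)\in(0,1]$.

Because $u*\kappa_t=u$, the bound $m_t\ge\alpha u$ persists for all
$t\ge n$. For such $t$, the function $\kappa_t-\frac\alpha nu$ is
non-negative with total mass $1-\frac\alpha n$, and
\[ m_{t+1}-u=(m_t-u)*\left(\kappa_t-\frac\alpha nu\right). \]
By \eqref{Eq:Young}, $\eta_{t+1}\le(1-\frac\alpha n)\eta_t$ for
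$t\ge n$. Since $\eta_t\le q$ at all times, the lemma follows. \qed

\subsection{The truncated chain: Proof of Lemma \ref{Lem:fluct}}
\label{Subsec:fluct}

Suppose that a uniform site $i$ of a configuration $x$ is multiplied
on the right by a sample from $p^i$, where $\|p^i-p\|\le C_G/n$ for
all $i$. Then the expected change in the empirical measure is
\begin{equation}\label{Eq:drift}
  \frac1{n^2}\sum_{i}\left(\delta_{x(i)}*p^i-\delta_{x(i)}\right)
  =\frac1n\left(\mu_x*p-\mu_x\right)+O_G(n^{-2}).
\end{equation}

Let $f_t:=\mu_{X_t}-m_t$, so that $f_0=0$, $\|f_t\|\le C_G$ and
$\|f_{t+1}-f_t\|\le C_G/n$. As $\Pi$ is $1$-Lipschitz,
\eqref{Eq:drift} applies to the truncated chain with
$p=p_t:=\ol{m_t+\Pi f_t}$. Subtracting \eqref{Eq:flow}, we obtain
\[ \E[f_{t+1}-f_t\mid\Fc_t]=\frac1n(g_t-f_t)+O_G(n^{-2}),
   \qquad g_t:=\mu_{X_t}*p_t-m_t*\ol{m_t}. \]
Both $f_t$ and $\Pi f_t$ have total mass zero, so
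\[ g_t=f_t*(p_t-u)+(m_t-u)*\ol{\Pi f_t}. \]
By \eqref{Eq:Young}, $\|g_t\|\le(r+2\eta_t)\|f_t\|$, and $r\le\frac12$.
Expanding the square therefore gives
\[ \E\big[\|f_{t+1}\|^2\mid\Fc_t\big]
   \le\left(1-\frac{1-4\eta_t}{n}\right)\|f_t\|^2+\frac{C_G}{n^2}. \]
We iterate this and use \eqref{Eq:eta} to get the first assertion:
\[ \E\|f_t\|^2\le\frac{C_G}{n^2}
   \exp\bigg(\frac4n\sum_{s\ge0}\eta_s\bigg)\sum_{k\ge0}e^{-k/n}
   \le\frac Cn. \]

By (a), the original and truncated chains can be run so that they
agree up to time $t$ unless $\|\mu^i_{X_s}-m_s\|>r$ for some $i$ and
some $s<t$. Recall that $\mu^i_{X_s}-m_s$ is within $C_G/n$ of $f_s$,
and that $f_s$ moves by at most $C_G/n$ per step. So if
$\ell:=\floor{cn}$ with $c$ small enough, this event forces
$\|f_{k\ell}\|\ge r/2$ for some integer $0\le k\le t/\ell$. Markov's
inequality bounds the probability for each $k$ by $C/n$, and summing
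over $k$ gives the second assertion. \qed

\section{Revealing the last refreshes: Proof of Lemma
  \ref{Lem:entropy}}\label{Sec:Entropy}

We first describe a convenient way to generate the steps from $X_t$ to
$X_{t+1}$ for $t_0\le t<T$. Let $I_t$ be a uniform site, and let $B_t$
be a mark in $G\cup\{\star\}$ with law
\[ \Pr(B_t=\star)=1-\eta_t,\qquad
   \Pr(B_t=a)=\ol{m_t}(a)-(1-\eta_t)u(a)\quad(a\in G). \]
All these variables are independent of one another and of $X_{t_0}$.
If $B_t\in G$, the step is \emph{blind}, and we multiply $X_t(I_t)$ on
the right by $B_t$. If $B_t=\star$, the step is a \emph{refresh} of
site $I_t$, and we use new randomness to draw the multiplier from
\[ w_t:=u+\frac{p^{I_t}_{t,X_t}-\ol{m_t}}{1-\eta_t}. \]
This is a probability measure by (c) and \eqref{Eq:eta}. Averaged over
$B_t$, the multiplier has law $p^{I_t}_{t,X_t}$, as it should. Also,
$\|w_t-u\|\le\frac43\|\mu^{I_t}_{X_t}-m_t\|$, so Lemma \ref{Lem:fluct}
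gives
\begin{equation}\label{Eq:w}
  \E\|w_t-u\|^2\le\frac Cn.
\end{equation}

Let $\omega:=(X_{t_0},(I_t,B_t)_{t_0\le t<T})$. It determines the set
$A$ of sites that are never refreshed, together with the entries of
$X_T$ on $A$. Let $\rho_\omega$ be the product measure on $G^n$ that
has these entries on $A$ and is uniform elsewhere, and set
$\rho:=\E\rho_\omega$. We compare $\nu_T$ with $\rho$, and then $\rho$
with $U$.

\subsection{The refreshed sites}

Condition on $\omega$, and let $\nu_\omega$ be the conditional law of
$X_T$. Let $L$ be the set of times $t$ at which the last refresh of
some site occurs, so that $t\mapsto I_t$ is a bijection from $L$ to
$[n]\setminus A$. For $t\in L$, all later steps at site $I_t$ are
blind, and hence
\[ Y_t:=X_T(I_t)=X_{t+1}(I_t)\,b_t \]
for some $b_t\in G$ determined by $\omega$. Thus $X_{t_0},\dots,X_t$
determine $Y_s$ for every $s\in L$ with $s<t$. Furthermore, given
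$X_{t_0},\dots,X_t$, the law of $Y_t$ is a two-sided translate of
$w_t$. We apply the chain rule in increasing order of $t\in L$, with
all entropies computed for the fixed value of $\omega$:
\begin{align*}
  \KL{\nu_\omega}{\rho_\omega}
  &=|L|\log q-\Ent\big((Y_t)_{t\in L}\big)\\
  &\le\sum_{t\in L}\big(\log q-\Ent(Y_t\mid X_{t_0},\dots,X_t)\big)
   =\sum_{t\in L}\E\big[\KL{w_t}{u}\mid\omega\big].
\end{align*}

Now average over $\omega$. The measure $w_t$ is a function of
$(X_t,I_t)$. Given this pair, the later steps refresh site $I_t$
independently, each with probability at least $\frac1{2n}$, and
$t\in L$ requires that none of them does. By joint convexity and
\eqref{Eq:w},
\begin{equation}\label{Eq:refreshed}
  \KL{\nu_T}{\rho}
  \le\sum_{t=t_0}^{T-1}\E\big[\1_{\{t\in L\}}\|w_t-u\|^2\big]
  \le\frac Cn\sum_{t=t_0}^{T-1}\left(1-\frac1{2n}\right)^{T-1-t}
  \le C.
\end{equation}

\subsection{The remaining sites}

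Here we follow the computation of Miller and Peres \cite{MP}. For any
set $J\subseteq[n]$,
\[ \Pr(J\subseteq A)
   =\prod_{t=t_0}^{T-1}\left(1-\frac{(1-\eta_t)|J|}{n}\right)
   \le\theta^{|J|},\qquad
   \theta:=\exp\bigg(-\frac1n\sum_{t=t_0}^{T-1}(1-\eta_t)\bigg). \]
By \eqref{Eq:eta} and $t_0\le Cn$, we have
$\theta\le Ce^{-T/n}\le C/\sqrt n$. This is where the length
$\frac12n\log n$ is used.

Let $\omega'$ be an independent copy of $\omega$, with corresponding
set $A'$. The sum $\sum_y\rho_\omega(y)\rho_{\omega'}(y)/U(y)$
factorizes over sites. Each site of $A\cap A'$ contributes a factor of
at most $q$, and every other site contributes $1$. Therefore
\begin{equation}\label{Eq:remaining}
  \sum_{y\in G^n}\frac{\rho(y)^2}{U(y)}\le\E\,q^{|A\cap A'|}
  =\sum_{J\subseteq[n]}(q-1)^{|J|}\,\Pr(J\subseteq A)^2
  \le(1+q\theta^2)^n\le C.
\end{equation}

Finally, Jensen's inequality gives
\[ \KL{\nu_T}{U}-2\KL{\nu_T}{\rho}
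   =\E\log\frac{\rho(X_T)^2}{\nu_T(X_T)\,U(X_T)}
   \le\log\sum_{y\in G^n}\frac{\rho(y)^2}{U(y)}, \]
and the lemma follows from \eqref{Eq:refreshed} and
\eqref{Eq:remaining}. \qed

\section{Proof of Theorem \ref{Thm:main} (\ref{Eq:LB})}\label{Sec:LB}

We return to the original chain and show that it keeps a detectable
excess of identity entries. Start it from a configuration $\s\in\Sc$
in which every non-identity element appears exactly once. Fix
$\beta>0$, and put
\[ t_1:=\ceil{n\log n-\beta n},\qquad
   t_2:=\floor{\tfrac32n\log n-2\beta n},\qquad
   z_t:=\mu_{\s_t}(\id)-\frac1q. \]

Let $K_t$ count the non-identity entries of $\s_t$. By \eqref{Eq:K}
with $H=\{\id\}$, we have $\E K_{t+1}\le(1+\frac1n)\E K_t$, so
$\E K_{t_1}\le2qne^{-\beta}$. Since $z_t\ge\frac12-K_t/n$,
\begin{equation}\label{Eq:LB1}
  \Pr\left(z_{t_1}<\tfrac14\right)
  \le\Pr\left(K_{t_1}>\tfrac n4\right)\le8qe^{-\beta}.
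\end{equation}

Next, every probability measure $\mu$ on $G$ satisfies
\[ (\mu*\ol\mu)(\id)=\sum_{a\in G}\mu(a)\,\ol\mu(a)
   =\sum_{a\in G}\ol\mu(a)^2\ge\frac1q. \]
So \eqref{Eq:drift}, with $p=\ol{\mu_{\s_t}}$, gives
\[ z_{t+1}\ge\left(1-\frac1n\right)z_t-\frac{C_G}{n^2}+\xi_{t+1},
   \qquad \xi_{t+1}:=z_{t+1}-\E[z_{t+1}\mid\Fc_t]. \]
The $\xi_t$ are martingale differences, and $\E\xi_t^2\le n^{-2}$
because $|z_{t+1}-z_t|\le1/n$. Iterating from $t_1$ to $t_2$,
\[ z_{t_2}\ge\left(1-\frac1n\right)^{t_2-t_1}z_{t_1}-\frac{C_G}n+M,
   \qquad M:=\sum_{t=t_1+1}^{t_2}\left(1-\frac1n\right)^{t_2-t}\xi_t, \]
where $\E M^2\le1/n$. Since $t_2-t_1\le\frac12n\log n-\beta n$, we have
$(1-\frac1n)^{t_2-t_1}\ge(1-o(1))e^\beta/\sqrt n$. For large $n$, the
event $z_{t_1}\ge\frac14$ thus implies
$z_{t_2}\ge e^\beta/(5\sqrt n)+M$.

Consider the set
\[ W:=\left\{x\in G^n \ :\ \mu_x(\id)-\frac1q
   \ge\frac{e^\beta}{10\sqrt n}\right\}. \]
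By \eqref{Eq:LB1} and Chebyshev's inequality,
$\Pr_\s(\s_{t_2}\notin W)\le8qe^{-\beta}+100e^{-2\beta}$. Under $U$,
the variable $\mu_x(\id)$ has mean $1/q$ and variance at most $1/(4n)$,
so $U(W)\le25e^{-2\beta}$. Together with \eqref{Eq:U-pi}, this shows
that
\[ \liminf_{n\to\infty}d_\s\left(\frac32n\log n-2\beta n\right)
   \ge1-8qe^{-\beta}-125e^{-2\beta}. \]
Letting $\beta\to\infty$ proves \eqref{Eq:LB}. \qed

\end{document}
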